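\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}

\newcommand{\la}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\md}{\underline{d}}
\newcommand{\me}{\underline{e}}
\newcommand{\Wmd}{W_{\md}(X)}
\newcommand{\Amd}{A_{\md}(X)}
\newcommand{\amd}{\alpha^{\md}_X}
\newcommand{\sing}{X_{\mathrm{sing}}}
\newcommand{\sep}{X_{\mathrm{sep}}}
\newcommand{\PXgb}{\overline{P^{g-1}_X}}

\begin{document}
\begin{center}
{\bf\large Irreducibility of the Theta Divisor in a stable multidegree:\\
a short proof}
\end{center}
\begin{center}
Claude\\
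Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.}
We give a short proof of Caporaso's theorem that, on a nodal curve of genus
$g$, the effective line bundles of a stable multidegree of total degree $g-1$
form an irreducible divisor, the closure of the image of the Abel map. The
proof is one dimension count, based on one exact sequence. The description of
the theta divisor of the compactified jacobian follows as an application.

\bigskip

\section{Introduction}

Let $X$ be a connected nodal curve of arithmetic genus $g$, let $\md$ be a
multidegree of total degree $g-1$, and let $\Wmd\subset\Pic^{\md}X$ be the
locus of line bundles having a nonzero section. For smooth $X$ this is the
theta divisor, and it is irreducible because it is the image of the Abel map.
For singular $X$ a section can vanish at a node, or along a whole component,
and the Abel map does not account for such sections.

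A.~Beauville \cite{beau} proved that $\Wmd\neq\Pic^{\md}X$ exactly when $\md$
is semistable; K.~Christ \cite{christ} later determined when $\Wmd$ is then
nonempty. V.~Alexeev \cite{alex} showed that the compactified jacobian in
degree $g-1$ carries an ample Cartier theta divisor. Its irreducible components
were found by L.~Caporaso, whose main result \cite[Theorem 3.1.2]{cap} is the
following: if $\md$ is stable, then $\Wmd$ is the closure of the image of the
Abel map, it is irreducible of dimension $g-1$, and its general point has
$h^0=1$. For the role of the theta divisor in the Torelli problem for nodal
curves, see \cite{CV} and \cite{APP}.

Our aim is a simpler proof of that result (Theorem~\ref{irr}), in full
generality. We keep the plan of \cite{cap}: every component of $\Wmd$ has
dimension at least $g-1$, so it suffices to show that what the Abel map misses
has dimension at most $g-2$. In \cite{cap} this bound is obtained by fibering
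over the Picard variety of the normalization of $X$. That requires a theory of
divisors imposing independent conditions, an induction on the nodes, and a
division into four cases. Here we let the section determine which nodes to
normalize, and the bound is read off from one Euler characteristic; the idea is
explained in \ref{idea}.

The closest earlier argument is due to J.~Coelho and E.~Esteves \cite{CE}, who
describe the components of $\Wmd$ for semistable $\md$. They sort sections by
the subcurve $Z$ on which they are generically nonzero, and count dimensions by
restricting to $Z$ and twisting down by the points where $Z$ meets the rest of
$X$ \cite[Propositions 2.1 and 3.4]{CE}. Our count has the same form. They take
Caporaso's theorem as an input, but one can extract from their count a proof of
its first part, given the following statement, which they use without proof: a
line bundle with a section having finitely many zeros, {\it possibly at nodes},
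lies in the closure of the image of the Abel map. To justify it one has to
deform Cartier divisors off the nodes. Our observation is that this step is
unnecessary, because a node at which the section vanishes and a subcurve on
which it vanishes are disposed of by the same inequality. Nor do we need
Beauville's criterion, on which both \cite{cap} and \cite{CE} rely; its harder
direction comes out of the count (Remark~\ref{ss}). The proof uses only the
basic properties of the Picard scheme, Riemann--Roch and duality, and Krull's
principal ideal theorem.

There are four sections. The rest of this one fixes the definitions. The second
proves the lower and the upper bound, and the third deduces the theorem. The
fourth, on which nothing else depends, applies it to the compactified jacobian.

\subsection{Conventions}
\begin{nota}
\label{notX}
The ground field $k$ is algebraically closed, of any characteristic. Curves are
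reduced and projective, with at most nodes as singularities. We fix a connected
curve $X$ of arithmetic genus $g$, with irreducible components
$C_1,\ldots,C_\gamma$ and set of nodes $\sing$. Closed subsets of $X$ carry the
reduced structure. For $S\subset\sing$ we write $\nu_S:Y_S\to X$ for the
normalization of $X$ at $S$. The empty set is understood to satisfy every upper
bound on dimension.
\end{nota}

\begin{nota}
\label{notpic}
For $\md=(d_1,\ldots,d_\gamma)\in\mathbb Z^\gamma$ set $|\md|=\sum d_i$. The
variety $\Pic^{\md}X$ of line bundles of multidegree $\md$ is a translate of
the generalized jacobian, a smooth connected algebraic group of dimension $g$,
and there is a Poincar\'e bundle on $X\times\Pic^{\md}X$ (see
\cite[Chapters 8 and 9]{BLR}).

Let $Z$ be a connected component of some $Y_S$, of arithmetic genus $g_Z$. Let
$f:Z\to X$ be the natural map and $\md_Z$ the multidegree induced on $Z$. The
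pull-back
$$
f^*:\Pic^{\md}X\la\Pic^{\md_Z}Z
$$
is surjective: extend a line bundle from $Z$ to $Y_S$, and glue its two fibers
over each node of $S$. Up to translations $f^*$ is a homomorphism, so
{\it all its fibers have dimension $g-g_Z$}.
\end{nota}

\subsection{Effective loci and Abel maps}
\begin{nota}
\label{abel}
Set $\Wmd=\{L\in\Pic^{\md}X: h^0(X,L)\geq1\}$. For $\md\geq0$ the variety
$\dot X^{\md}=\prod_i(C_i\smallsetminus\sing)^{d_i}$ is irreducible of
dimension $|\md|$ (it is a point if $\md=0$), and the {\it Abel map} is
$$
\amd:\dot X^{\md}\la\Pic^{\md}X,\qquad
(p_1,\ldots,p_{|\md|})\mapsto\cO_X(p_1+\cdots+p_{|\md|}).
$$
The closure $\Amd$ of its image is irreducible, of dimension at most $|\md|$.
If some $d_i$ is negative we set $\Amd=\emptyset$.
\end{nota}

\begin{remark}
\label{good}
{\it If a nonzero section of $L\in\Pic^{\md}X$ vanishes at no node, then its
divisor is $\sum p_j$ for some $(p_j)\in\dot X^{\md}$; in particular
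$L\in\Amd$.} Indeed, as $X$ is connected, either it is irreducible or each
$C_i$ contains a node. So the section vanishes identically on no $C_i$, and its
zeros are finitely many smooth points.
\end{remark}

\subsection{Stability}
\begin{nota}
\label{stab}
A multidegree $\md$ is {\it stable} if $|\md|=g-1$ and $d_V>p_a(V)-1$ for every
connected subcurve $V\subsetneq X$, where $d_V=\sum_{C_i\subset V}d_i$. It is
{\it semistable} if the same holds with $\geq$ in place of $>$.

For a closed subset $T\subset X$ and $L\in\Pic^{\md}X$, put
$\chi_{\md}(T)=\chi(L|_T)$. This number is additive over the connected
components of $T$. A connected subcurve $V$ contributes $d_V-p_a(V)+1$ and an
isolated point contributes $1$. Hence for stable $\md$ we have
$\chi_{\md}(X)=0$ and
\begin{equation}
\label{chi}
\chi_{\md}(T)\geq1\quad\text{for every closed subset }\
\emptyset\neq T\subsetneq X.
\end{equation}
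\end{nota}

\begin{nota}
\label{idea}
Here is the idea of the proof. Given a nonzero section which vanishes at some
nodes, normalize exactly those nodes and keep one connected component $Z$ on
which the section is not zero. On $Z$ the section vanishes at no node, so it is
accounted for by an Abel map of $Z$. Inequality (\ref{chi}), applied to the
nodes and components that were discarded, shows that this Abel map has degree
at most $g_Z-2$. Its image therefore has codimension at least $2$.
\end{nota}

\section{Two estimates}

\subsection{The lower bound}
This is the classical determinantal argument (cf. \cite[Chapter IV]{ACGH} and
\cite[Proposition 2.2]{beau}).

\begin{lemma}
\label{low}
If $|\md|=g-1$, then $\Wmd$ is closed and each of its irreducible components
has dimension at least $g-1$.
\end{lemma}
\begin{proof}
Fix an effective divisor $E$, supported at smooth points, with
$d_i+\deg_{C_i}E>\deg_{C_i}\omega_X$ for all $i$. For every $L\in\Pic^{\md}X$
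we have $h^1(L(E))=0$ by duality, hence $h^0(L(E))=\deg E$. Thus $H^0(L)$ is
the kernel of a map
$$
H^0(L(E))\la H^0(L(E)|_E)
$$
between spaces of dimension $\deg E$. By cohomology and base change for a
Poincar\'e bundle, these maps are the fibers of a map of vector bundles on
$\Pic^{\md}X$. So $\Wmd$ is the zero locus of its determinant, and Krull's
theorem applies.
\end{proof}

\subsection{Sections vanishing at a node}

\begin{prop}
\label{up}
Let $\md$ be stable. The line bundles in $\Pic^{\md}X$ having a nonzero section
which vanishes at some node lie in a closed subset $N$ of dimension at most
$g-2$.
\end{prop}
\begin{proof}
Let $s$ be such a section of $L$, and let $S\neq\emptyset$ be the set of all
nodes at which $s$ vanishes. Choose a connected component $Z$ of $Y_S$ on which
$\nu_S^*s$ is not identically zero. Let $f:Z\to X$ be the natural map and let
$B=f^{-1}(S)$, viewed as a reduced divisor; it consists of smooth points of
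$Z$. Set $M=(f^*L)(-B)$. Its multidegree $\me$ depends only on $\md$, $S$ and
$Z$.

The section $f^*s$ vanishes on $B$ and at no node of $Z$. So it is a nonzero
section of $M$ vanishing at no node, and $M\in A_{\me}(Z)$ by
Remark~\ref{good} applied to $Z$. In other words, $L$ lies in the closed set
$$
N_{S,Z}=\{L'\in\Pic^{\md}X:\ (f^*L')(-B)\in A_{\me}(Z)\}.
$$
By \ref{notpic}, \ref{abel} and Riemann--Roch on $Z$,
\begin{equation}
\label{dimN}
\dim N_{S,Z}\leq|\me|+g-g_Z=g-1+\chi(M).
\end{equation}

To compute $\chi(M)$, consider the closed subset
$T=S\cup\nu_S(Y_S\smallsetminus Z)$, which is neither empty nor all of $X$. Its
ideal sheaf is $f_*\cO_Z(-B)$. This is clear away from $S$. At a node in $S$,
the maximal ideal of the completed local ring $k[[x,y]]/(xy)$ is
$xk[[x]]\oplus yk[[y]]$, with one summand for each branch, and both sheaves
consist of the summands whose branch lies on $Z$. Tensoring by $L$ we obtain
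the exact sequence
$$
0\la f_*M\la L\la L|_T\la0.
$$
As $\chi(L)=0$, it gives $\chi(M)=-\chi_{\md}(T)$, and (\ref{dimN}) becomes
\begin{equation}
\label{count}
\dim N_{S,Z}\leq g-1-\chi_{\md}(T).
\end{equation}
By (\ref{chi}) this is at most $g-2$. Only finitely many pairs $(S,Z)$ occur,
and we let $N$ be the union of the corresponding sets $N_{S,Z}$.
\end{proof}

\section{Irreducibility}
\subsection{The main theorem}

\begin{thm}[Caporaso]
\label{irr}
Let $\md$ be a stable multidegree, of total degree $g-1$, on a connected nodal
curve $X$ of arithmetic genus $g$.
\begin{enumerate}[(i)]
\item
We have $\Wmd=\Amd$. This set is irreducible of dimension $g-1$ (for $g=0$,
this means that it is empty).
\item
A general $L\in\Wmd$ has $h^0(X,L)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Since $\Wmd$ is closed, it contains $\Amd$. By Remark~\ref{good} and
Proposition~\ref{up},
$$
\Wmd\subset\Amd\cup N,\qquad \dim N\leq g-2.
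$$
By Lemma~\ref{low} no irreducible component of $\Wmd$ lies in $N$. So all of
them lie in $\Amd$, and $\Wmd=\Amd$.

If $g=0$, then $|\md|=-1$ and $\Amd$ is empty. If $g\geq1$, then $\md\geq0$:
this is clear for irreducible $X$, and otherwise $d_i\geq p_a(C_i)\geq0$ by
stability. So $\Amd$ is nonempty and irreducible. Its dimension is at most
$g-1$ by \ref{abel}, and at least $g-1$ by Lemma~\ref{low}.

(ii) Let $g\geq1$. By (i), $\amd:\dot X^{\md}\to\Wmd$ is a dominant map of
irreducible varieties of the same dimension, so its fiber over a general $L$ is
finite and nonempty. Let $U$ be the open subset of the projective space
$\mathbb P(H^0(X,L))$ given by the sections vanishing at no node. It is
nonempty, because the fiber is. It is finite, because the divisor of such a
section comes from a point of the fiber (Remark~\ref{good}) and determines the
section up to a scalar. Hence $\mathbb P(H^0(X,L))$ is a point.
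\end{proof}

\begin{remark}
\label{ss}
The proof of (\ref{count}) uses only that $|\md|=g-1$, so it also shows what
happens for semistable $\md$. Then $\chi_{\md}(T)\geq0$, whence
$\dim\Wmd\leq g-1$. This is Beauville's result \cite[Lemma 2.1]{beau} that some
line bundle of multidegree $\md$ has no nonzero section. Moreover, a component
of $\Wmd$ other than $\Amd$ must lie in some $N_{S,Z}$ with
$\chi_{\md}(T)=0$. Such a $T$ has no isolated point, so $Z$ is a subcurve of
$X$ and $N_{S,Z}$ is the locus called $W_{\md,Z}$ in \cite{CE}. These extra
components do occur; see \cite[Example 3.1.4]{cap}.
\end{remark}

\section{Application to the compactified jacobian}

\subsection{The strata}
Call a multidegree on $Y_S$ stable if it is stable on each connected component,
and let $\Sigma(Y_S)$ be the finite set of such multidegrees. Let $\sep$ be the
set of separating nodes of $X$, and $\widetilde X=Y_{\sep}$. In this section
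only, we use the following known results on the compactified jacobian $\PXgb$;
see \cite{alex}, in particular Section 5.

\begin{fact}
\label{Pstr}
\begin{enumerate}[(a)]
\item
The projective scheme $\PXgb$ has pure dimension $g$. It is the disjoint union
of locally closed strata $P^{\md}_S\cong\Pic^{\md}Y_S$, for $S\subset\sing$ and
$\md\in\Sigma(Y_S)$, where $M\in\Pic^{\md}Y_S$ corresponds to the class of the
sheaf $(\nu_S)_*M$. The strata of dimension $g$ are those with $S=\sep$.
\item
The classes of sheaves with $h^0\neq0$ form the support $D$ of an effective
Cartier divisor. Thus $D\cap P^{\md}_S=W_{\md}(Y_S)$.
\end{enumerate}
\end{fact}

\subsection{Components and strata of the theta divisor}
As in \cite{cap}, let $\Theta(X)$ be the closure in $\PXgb$ of the union of the
$W_{\md}(\widetilde X)$, for $\md\in\Sigma(\widetilde X)$. The first assertion
below is \cite[Theorem 4.2.6]{cap}. It is proved there by specializing Abel
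maps one node at a time, without using \ref{Pstr}(b).

\begin{cor}
\label{Tstr}
We have $\Theta(X)=D$, that is,
$$
\Theta(X)=\coprod_{S\subset\sing,\ \md\in\Sigma(Y_S)}W_{\md}(Y_S).
$$
The irreducible components of $\Theta(X)$ correspond bijectively to the pairs
formed by an element of $\Sigma(\widetilde X)$ and a connected component of
$\widetilde X$ of positive genus.
\end{cor}
\begin{proof}
A line bundle on $Y_S$ has a nonzero section if and only if it has one on some
connected component. Apply Theorem~\ref{irr} to each of them. We find that, for
$\md\in\Sigma(Y_S)$, the locus $W_{\md}(Y_S)$ is a union of distinct
irreducible divisors of $P^{\md}_S$, one for each connected component of $Y_S$
of positive genus. The case $S=\sep$ gives the second assertion.

For $S\neq\sep$ we get $\dim(D\cap P^{\md}_S)\leq g-2$. Since $D$ has pure
dimension $g-1$, it is the closure of its intersection with the strata having
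$S=\sep$. That closure is $\Theta(X)$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[APP]{APP} A.~Abreu, M.~Pacini, N.~Pagani,
{\it Extending Andreotti's proof of Torelli's theorem to nodal curves.}
arXiv:2609.17502.

\bibitem[Al]{alex} V.~Alexeev,
{\it Compactified Jacobians and Torelli map.}
Publ. RIMS, Kyoto Univ. 40 (2004), 1241--1265.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
{\it Geometry of algebraic curves, Vol.~I.} Springer, 1985.

\bibitem[Be]{beau} A.~Beauville,
{\it Prym varieties and the Schottky problem.}
Invent. Math. 41 (1977), 149--196.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud,
{\it N\'eron models.} Springer, 1990.

\bibitem[Ca]{cap} L.~Caporaso,
{\it Geometry of the theta divisor of a compactified jacobian.}
J. Eur. Math. Soc. 11 (2009), 1385--1427; arXiv:0707.4602.

\bibitem[CV]{CV} L.~Caporaso, F.~Viviani,
{\it Torelli theorem for stable curves.} arXiv:0904.4039.

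\bibitem[Ch]{christ} K.~Christ,
{\it On the rank of general linear series on stable curves.}
arXiv:2005.12817.

\bibitem[CE]{CE} J.~Coelho, E.~Esteves,
{\it Brill-Noether locus of rank 1 and degree $g-1$ on a nodal curve.}
arXiv:1109.5926 (cited with the numbering of the arXiv version).

\end{thebibliography}
\end{document}
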